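\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\mfA}{{\mathfrak A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Mg}{M_\gamma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Long-time dynamics of a nonlinear wave--thermoelastic plate system:
a short proof by truncation}
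\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bucci and Chueshov proved that a nonlinearly damped wave equation with a
critical source, coupled with a thermoelastic Berger plate, has a compact,
smooth, finite dimensional global attractor, with bounds independent of the
rotational inertia $\gamma$ and of the coupling parameter $\kappa$. We derive
all of this from one differential inequality. The key observation is that the
part of the acoustic variable above a high level has small energy on time
average, so that the critical source can be treated as a Lipschitz one. No
compensated compactness is needed and the source is never differentiated. In
particular, the hypothesis that the source be of class $C^2$ is removed. We
also obtain upper semi-continuity of the attractor for damping of quintic
growth, a case which those authors left open.
\end{abstract}

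\section{Introduction}

In a structural acoustic model, a wave equation in a chamber is coupled with
an elastic equation on a flexible part of the wall; see \cite{las} for the
background. When the wall conducts heat, thermal dissipation can take the
place of mechanical damping on it. The long-time dynamics of a nonlinear
model of this kind was determined by Bucci and Chueshov \cite{BC}. The purpose
of this paper is to give a short and elementary proof of their results.

Let us first recall how the known proof goes. It builds on the isothermal case
\cite{BCL} and on the methods of \cite{CL}, and starts from an integral
inequality for the difference of two solutions. The source in the wave
equation is not compact in the energy space, and this difficulty is then met
twice. For the existence of the attractor, it is overcome by iterated weak
limits and Khanmamedov's compactness criterion \cite{khan}. For dimension and
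smoothness, a separate \emph{stabilizability estimate} is proved. This uses
second derivatives of both nonlinear forces and an iteration over time
intervals, and it is followed by an abstract theorem on dimension. The same
two-stage scheme is used in \cite{BT} for localized damping; see also
\cite{fast} for another model of the wall. Giorgi, Naso, Pata and Potomkin
\cite{GNPP} gave a more direct proof for the thermoelastic equations alone,
where the wave equation and its critical source are absent.

The system is the following. Let $\Om\subset\R^n$, $n=2,3$, be a bounded
domain which is either convex or of class $C^2$. Its boundary $\Ga$ consists
of a flat elastic wall $\Ga_0$ and a rigid wall $\Ga_1$. We consider
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
z_{tt}+g(z_t)-\Delta z+f(z)=0 & \text{in }\Om,\\[1mm]
\partial_\nu z=0\ \text{ on }\Ga_1,\qquad
\partial_\nu z=\alpha\kappa v_t & \text{on }\Ga_0,\\[1mm]
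v_{tt}-\gamma\Delta v_{tt}+\Delta^2v
+\big[Q-\int_{\Ga_0}|\nabla v|^2\big]\Delta v
+\beta\kappa z_t+\Delta\theta=p_0 & \text{in }\Ga_0,\\[1mm]
\theta_t-\Delta\theta-\Delta v_t=0 & \text{in }\Ga_0,\\[1mm]
v=\Delta v=\theta=0 & \text{on }\partial\Ga_0.
\end{array}\right.
\end{equation}
Here $z$ is the acoustic variable, $v$ the deflection of the wall and $\theta$
its temperature. The constants $\alpha,\beta>0$ and $Q\in\R$ are fixed, while
$\gamma,\kappa\in[0,1]$ are parameters.

Our proof meets the critical source only once. Let $b$ be the part of $z$
above a level $N$. Testing the wave equation with $b$ gives, in a few lines,
\begin{equation}\label{idea}
\int_s^t\|b\|_{H^1(\Om)}^2\,d\tau\le C+\frac CN\,(t-s),
\qquad C\text{ independent of }N.
\end{equation}
Below the level $N$ the source is Lipschitz and produces lower order terms.
Above it, the source produces the coefficient $\|b\|_{H^1}^2$, which by
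\eqref{idea} is harmless in Gronwall's lemma. The outcome is a single estimate
(Proposition~\ref{p:main}), with a single covering argument
(Lemma~\ref{l:cover}) that yields both compactness and finite dimension.

The estimate \eqref{idea}, and its use in place of the two arguments described
above, are the contribution of this paper. The other ingredients are known.
Splitting a solution into a good part and a part that is small on time average
is an idea of Zelik \cite{zelik}; see also \cite{PZ}. Our splitting is just
Stampacchia's truncation. The multiplier $(-\Delta)^{-1}\theta$ is due to
Avalos and Lasiecka \cite{AL} and is used in \cite{BC}. Perturbed energies
which absorb the Berger term appear in \cite{GNPP}. The bounds for the damping
and the use of time shifts to obtain smoothness come from \cite{CL,BC}. The
covering argument is a form of the method of short trajectories \cite{MP,CL}.
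No lemma of \cite{BC,BCL,CL} is assumed.

Section~\ref{s:prelim} sets up the dynamical system and
Section~\ref{s:results} states the theorems. The main inequality is proved in
Section~\ref{s:main}, and the theorems are deduced from it in
Sections~\ref{s:exist} and~\ref{s:dim}. Two appendices reduce well-posedness
and elliptic regularity to classical results.

\section{Preliminaries}\label{s:prelim}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2(\Om)$ or $L^2(\Ga_0)$, adding the subscript $\Ga_0$ when a trace is
involved. \emph{No constant depends on $\gamma$ or $\kappa$.}

\subsection{Basic assumption}

\begin{assumption}\label{h0}
\begin{itemize}
\item $g\in C(\R)$ is non-decreasing, $g(0)=0$, and $|g(s)|\le C(1+|s|^p)$,
where $1\le p<\infty$, and $p\le5$ if $n=3$.
\item $|f(s_1)-f(s_2)|\le C(1+|s_1|^q+|s_2|^q)|s_1-s_2|$, where
$2\le q<\infty$, and $q=2$ if $n=3$. Moreover,
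$\liminf_{|s|\to\infty}f(s)/s>0$.
\item $p_0\in L^2(\Ga_0)$.
\end{itemize}
\end{assumption}

Requiring $q\ge2$ is no restriction, since the condition weakens as $q$
increases. We fix $\mu>0$ and $N_0\ge1$ such that
\begin{equation}\label{mu}
f(s)/s\ge\mu\qquad\text{for }|s|\ge N_0.
\end{equation}

\subsection{Abstract formulation}

Let $A:H^1(\Om)\to H^1(\Om)'$ be the operator associated with the norm
$\|z\|_1^2=\|\nabla z\|^2+\mu\|z\|^2$, and let $\tr$ denote the trace on
$\Ga_0$. Let $\cA=-\Delta$ be the Dirichlet Laplacian in $L^2(\Ga_0)$. We take
$\Ga_0$ to be a Lipschitz domain which is regular enough for the inclusions
$\cD(\cA^{j/2})\subset H^j(\Ga_0)$, $j=2,3,4$, to hold; these are also taken
for granted in \cite{BC}. Put $\Mg=I+\gamma\cA$,
$V_\gamma=\cD(\Mg^{1/2})$ and
\[
F_1(z)=f(z)-\mu z,\qquad F_2(v)=(\|\nabla v\|^2-Q)\cA v-p_0.
\]
By Sobolev's embedding, $F_1:H^1(\Om)\to L^2(\Om)$ and
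$F_2:\cD(\cA)\to L^2(\Ga_0)$ are Lipschitz on bounded sets. Problem
\eqref{pde} becomes
\begin{subequations}\label{sys}
\begin{align}
&z_{tt}+Az+g(z_t)+F_1(z)=\alpha\kappa\tr^*v_t,\label{wave}\\
&(\Mg v_t+\beta\kappa\tr z)_t+\cA^2v-\cA\theta+F_2(v)=0,\label{plate}\\
&\theta_t+\cA\theta+\cA v_t=0.\label{heat}
\end{align}
\end{subequations}
The state $y=(z,z_t,v,v_t,\theta)$ belongs to
\[
Y=Y_\gamma=H^1(\Om)\times L^2(\Om)\times\cD(\cA)\times V_\gamma\times L^2(\Ga_0),
\]
\[
\|y\|_Y^2=\beta\big(\|z\|_1^2+\|z_t\|^2\big)
+\alpha\big(\|\cA v\|^2+\|\Mg^{1/2}v_t\|^2+\|\theta\|^2\big).
\]
The total energy is
\[
\cE(y)=\tfrac12\|y\|_Y^2+\beta\int_\Om\int_0^{z}(f(s)-\mu s)\,ds\,dx
+\alpha\Big(\tfrac14\|\nabla v\|^4-\tfrac Q2\|\nabla v\|^2-(p_0,v)\Big).
\]
It is bounded and Lipschitz on bounded sets, and \eqref{mu} gives
\begin{equation}\label{coercive}
\cE(y)\ge\tfrac14\|y\|_Y^2-C.
\end{equation}

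\subsection{Well-posedness}

A \emph{strong solution} is a locally Lipschitz function $t\mapsto y(t)\in Y$
which satisfies \eqref{sys} for almost every $t$. The following facts are
standard; the proof is recalled in Appendix~\ref{a:wp}.

\begin{proposition}\label{p:wp}
Under Assumption~\ref{h0} there is a continuous semigroup $S_t$ on $Y$ with
the following properties.
\begin{itemize}
\item[(a)] Strong solutions are trajectories of $S_t$, and their initial data
are dense in $Y$. Every locally Lipschitz trajectory is a strong solution, and
satisfies \eqref{sys} for every $t$ if right derivatives are used.
\item[(b)] Along every trajectory, for $s\le t$,
\begin{equation}\label{energy}
\cE(y(t))+\int_s^t\big[\beta(g(z_t),z_t)+\alpha\|\nabla\theta\|^2\big]d\tau
\le\cE(y(s)).
\end{equation}
\item[(c)] If $\cE(y_1),\cE(y_2)\le R$, then
$\|S_ty_1-S_ty_2\|_Y\le e^{C_Rt}\|y_1-y_2\|_Y$.
\end{itemize}
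\end{proposition}

Thus the trajectories are the limits of strong solutions, that is, the
generalized solutions of \cite{BC}.

\subsection{Energy functionals and stationary solutions}

For $R>0$ let $\cW_R=\{y\in Y:\cE(y)\le R\}$. These sets are closed and
forward invariant, and every bounded set lies in one of them. By
\eqref{coercive} and \eqref{energy}, a trajectory starting in $\cW_R$ satisfies
\begin{equation}\label{bounds}
\sup_{t\ge0}\|y(t)\|_Y+\int_0^\infty K(t)\,dt\le C_R,
\qquad K:=(g(z_t),z_t)\ge0.
\end{equation}

Let $\cN$ be the set of stationary points. They have the form $(z,0,v,0,0)$
with $Az+F_1(z)=0$ and $\cA^2v+F_2(v)=0$. Testing with $z$ and $v$ gives
\[
\|z\|_1^2=-(F_1(z),z)\le C,\qquad \|\cA v\|^2\le Q^2/4+(p_0,v).
\]
Hence $\cN\subset\cW_{R_0}$ for some $R_0>0$ independent of $\gamma$ and
$\kappa$. The unstable manifold $M^u(\cN)$ is the union of the full
trajectories $\{y(t):t\in\R\}$ with $\dist_Y(y(t),\cN)\to0$ as $t\to-\infty$.
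Since the energy does not increase, $M^u(\cN)\subset\cW_{R_0}$.

\section{The statement of main results}\label{s:results}

A compact global attractor is a compact set $\mfA$ with $S_t\mfA=\mfA$ for
all $t\ge0$ which attracts bounded sets uniformly. Its fractal dimension is
$\dim_f\mfA=\limsup_{r\to0}\ln \nu(r)/\ln(1/r)$, where $\nu(r)$ is the least
number of sets of diameter at most $r$ needed to cover it.

The first result is \cite[Theorem 3.2]{BC}, with the same hypotheses.

\begin{assumption}\label{h1}
Assumption~\ref{h0} holds, and for each $\delta>0$ there is $c_\delta$ such
that
\begin{equation}\label{g1}
s^2\le\delta+c_\delta\,sg(s),\qquad s\in\R.
\end{equation}
\end{assumption}

\begin{theorem}\label{t1}
Under Assumption~\ref{h1}, $(Y,S_t)$ has a compact global attractor $\mfA$,
and $\mfA=M^u(\cN)$. For every $y\in Y$ we have $\dist_Y(S_ty,\cN)\to0$ as
$t\to+\infty$. Moreover, $\sup_{y\in\mfA}\|y\|_Y$ is bounded independently of
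$\gamma,\kappa\in[0,1]$.
\end{theorem}

The second result is \cite[Theorem 3.4]{BC}. There it is assumed in addition
that $f\in C^2(\R)$ and $|f''(s)|\le C(1+|s|^{q-1})$, which we do not need.

\begin{assumption}\label{h2}
Assumption~\ref{h1} holds, and there are $m,M>0$ such that
\begin{equation}\label{g2}
m\le\frac{g(s_1)-g(s_2)}{s_1-s_2}\le M\big(1+s_1g(s_1)+s_2g(s_2)\big)^\sigma,
\qquad s_1\ne s_2,
\end{equation}
where $0\le\sigma<1$ if $n=2$ and $\sigma=2/3$ if $n=3$.
\end{assumption}

\begin{theorem}\label{t2}
Let Assumption~\ref{h2} hold. Put $p_*=2$ if $n=2$ and $p_*=\min\{2,6/p\}$ if
$n=3$. There are constants $d$ and $R_*$, independent of
$\gamma,\kappa\in[0,1]$, such that:
\begin{itemize}
\item[{\bf 1.}] $\dim_f\mfA\le d$.
\item[{\bf 2.}] Every full trajectory in $\mfA$ satisfies, for all $t\in\R$,
\begin{multline}\label{reg}
\|z\|_{W^{2,p_*}(\Om)}+\|z_t\|_1+\|z_{tt}\|
+\|\Mg^{-1/2}\cA^2v\|+\|v\|_{H^3(\Ga_0)}\\
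+\|\cA v_t\|+\|\Mg^{1/2}v_{tt}\|+\|\theta_t\|+\|\theta\|_{H^2(\Ga_0)}\le R_*,
\end{multline}
and $\|v\|_{H^4(\Ga_0)}\le R_*$ if $\gamma=0$.
\end{itemize}
In particular, $\mfA$ is bounded in
$W^{2,p_*}(\Om)\times H^1(\Om)\times W_\gamma\times\cD(\cA)\times\cD(\cA)$,
where $W_\gamma=\cD(\cA^{3/2})$ for $\gamma>0$ and $W_0=\cD(\cA^2)$.
\end{theorem}

The last result is proved in \cite[Theorem 3.7]{BC} for $p<5$. The case $p=5$
is stated as an open question in \cite[Remark 3.8]{BC}.

\begin{theorem}\label{t3}
Let Assumption~\ref{h2} hold, and let $\mfA^\lambda$ be the attractor for
$\lambda=(\gamma,\kappa)\in[0,1]^2$. Then, for every
$\lambda_0=(\gamma_0,\kappa_0)\in[0,1]^2$,
\[
\lim_{\lambda\to\lambda_0}\ \sup_{y\in\mfA^\lambda}
\dist_{Y_{\gamma_0}}(y,\mfA^{\lambda_0})=0.
\]
\end{theorem}

For $\kappa=0$ the semigroup is a product, and so is its attractor. The three
theorems therefore contain the statements of \cite{BC} on the uncoupled
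equations.

\section{Main inequality}\label{s:main}

In this section $R>0$ is fixed. The letters $C,c$ denote positive constants
which depend only on $R$ and on the data of the problem. Any further
dependence is shown by a subscript.

\begin{proposition}\label{p:main}
Let Assumption~\ref{h1} hold and let $\eta>0$. There are $\omega,C_*>0$,
depending on $R$ and $\eta$, such that for all $y_1,y_2\in\cW_R$ and $t\ge0$
\begin{equation}\label{main}
\|S_ty_1-S_ty_2\|_Y^2\le C_*e^{-\omega t}\|y_1-y_2\|_Y^2
+C_*\max_{[0,t]}\ell^2+\eta^2.
\end{equation}
Here $\ell^2=\|z\|^2+\|v\|^2$, where
$(z,z_t,v,v_t,\theta)(t)=S_ty_1-S_ty_2$.
Under Assumption~\ref{h2} the same is true with $\eta=0$.
\end{proposition}

We need two facts about a single strong solution starting in $\cW_R$. The
first concerns the damping. We have $|g(s)|\le C$ for $|s|\le1$ and
$|g(s)|^{1+1/p}\le Csg(s)$ for $|s|>1$. As $H^1(\Om)\subset L^{p+1}(\Om)$,
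H\"older's inequality gives
$|(g(z_t),\phi)|\le C\|\phi\|+CK^{p/(p+1)}\|\phi\|_1$. Since $p+1\ge2$,
Young's inequality yields, for every $\delta>0$,
\begin{equation}\label{damp}
|(g(z_t),\phi)|\le C\|\phi\|+\delta\|\phi\|_1^2+C_\delta K
\qquad\text{whenever }\|\phi\|_1\le C.
\end{equation}
The second fact is the estimate announced in the Introduction.

\begin{lemma}\label{l:trunc}
Let Assumption~\ref{h1} hold, let $N\ge N_0$, and put
$b=(|z|-N)_+\operatorname{sgn}z$. Then
\[
\int_s^t\|b\|_1^2\,d\tau\le C+\frac CN(t-s),\qquad 0\le s\le t.
\]
\end{lemma}

\begin{proof}
Let $\Om_N=\{x\in\Om:|z(x,t)|>N\}$. The derivatives of $b$ are those of $z$
on $\Om_N$ and vanish elsewhere, so $\|b\|_1\le\|z\|_1\le C$. Also
$|b|\le z^2/N$, and $z$ is bounded in $L^4(\Om)$ and $L^4(\Ga)$. Hence
\[
\|b\|+\|b\|_{\Ga_0}+|\Om_N|\le C/N.
\]
Testing \eqref{wave} with $b$ gives
\[
\frac d{dt}(z_t,b)+\|\nabla b\|^2+(f(z),b)
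=\int_{\Om_N}z_t^2\,dx-(g(z_t),b)+\alpha\kappa(v_t,b)_{\Ga_0}.
\]
On the left, $f(z)b\ge\mu b^2$ by \eqref{mu}. On the right, the first term is
at most $|\Om_N|+c_1K$ by \eqref{g1} with $\delta=1$. The second is bounded by
\eqref{damp} with $\delta=1/2$, and the third is at most $C/N$. Therefore
\[
\frac d{dt}(z_t,b)+\frac12\|b\|_1^2\le\frac CN+CK.
\]
Integrate and use \eqref{bounds}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
By density, after replacing $R$ with $R+1$, we may assume that both solutions
are strong. Quantities belonging to $S_ty_i$ carry the index $i$. Let
$\eps>0$ be small, take $N=\eps^{-2}$ in Lemma~\ref{l:trunc}, and put
\[
E=\tfrac12\|S_ty_1-S_ty_2\|_Y^2,\qquad K=K_1+K_2,\qquad
k=\|b_1\|_1^2+\|b_2\|_1^2.
\]
The differences $z,v,\theta$ satisfy \eqref{sys} with the three nonlinear
terms replaced by
\[
\cG=g(\partial_tz_1)-g(\partial_tz_2),\quad
\cF_1=F_1(z_1)-F_1(z_2),\quad \cF_2=F_2(v_1)-F_2(v_2).
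\]
Note that $\|\cF_1\|+\|\cF_2\|\le CE^{1/2}$.

\medskip\noindent{\bf Step 1 (Energy identity).}
Test the three equations with $\beta z_t$, $\alpha v_t$ and $\alpha\theta$.
The coupling terms cancel, and
\begin{equation}\label{E}
E'+\beta(\cG,z_t)+\alpha\|\nabla\theta\|^2
=-\beta(\cF_1,z_t)-\alpha(\cF_2,v_t).
\end{equation}
Since $|z_i|\le N+|b_i|$, we have $|\cF_1|\le C(N^q+|b_1|^q+|b_2|^q)|z|$.
Moreover,
$\||b_i|^qz\|\le\|b_i\|_{L^{3q}}^q\|z\|_{L^6}\le C\|b_i\|_1^2\|z\|_1$,
because $q\ge2$ and $\|b_i\|_1\le C$. Thus
\begin{equation}\label{F1}
|(\cF_1,z_t)|\le CkE+CN^q\ell E^{1/2}.
\end{equation}
For the plate, put $a=\|\nabla v_1\|^2-Q$. Then
$\cF_2=a\cA v+(\cA(v_1+v_2),v)\cA v_2$, so that
\[
(\cF_2,v_t)-\tfrac12\big(a\|\nabla v\|^2\big)'
=-\tfrac12a'\|\nabla v\|^2+(\cA(v_1+v_2),v)(\cA v_2,v_t).
\]
Both $a$ and $a'=2(\cA v_1,\partial_tv_1)$ are bounded, and
$\|\nabla v\|^2\le\|v\|\|\cA v\|$. Hence
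\begin{equation}\label{F2}
\big|(\cF_2,v_t)-\tfrac12\big(a\|\nabla v\|^2\big)'\big|\le C\ell E^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 2 (The multiplier).}
Let $\psi=\frac12v+\cA^{-1}\theta$. By \eqref{heat},
$\psi_t=-\frac12v_t-\theta$. Define
\[
J=\tfrac\beta2(z_t,z)+\alpha(\Mg v_t+\beta\kappa z,\psi)_{\Ga_0},
\qquad\text{so that }|J|\le CE.
\]
The wave and plate equations give
\begin{align*}
(z_t,z)'&=\|z_t\|^2-\|z\|_1^2-(\cG+\cF_1,z)+\alpha\kappa(v_t,z)_{\Ga_0},\\
(\Mg v_t+\beta\kappa z,\psi)_{\Ga_0}'
&=-(\cA v-\theta,\tfrac12\cA v+\theta)-(\cF_2,\psi)
-(\Mg v_t+\beta\kappa z,\tfrac12v_t+\theta)_{\Ga_0}.
\end{align*}
The terms $(v_t,z)_{\Ga_0}$ cancel in $J'$, and we find
\begin{multline*}
J'+E=\beta\|z_t\|^2-\tfrac\beta2(\cG+\cF_1,z)-\alpha(\cF_2,\psi)\\
+\alpha\big(\tfrac32\theta-\tfrac12\cA v-\Mg v_t-\beta\kappa z,\theta\big)_{\Ga_0}.
\end{multline*}
Now $\|\psi\|\le C(\ell+\|\nabla\theta\|)$, and
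$\|\Mg^{1/2}\theta\|\le C\|\nabla\theta\|$ because $\gamma\le1$. Therefore
\begin{equation}\label{J}
J'+E\le\beta\|z_t\|^2+\beta|(\cG,z)|+C(\ell+\|\nabla\theta\|)E^{1/2}.
\end{equation}

Fix $c_0$ such that
$\frac\alpha2|a|\|\nabla v\|^2\le\frac14E+c_0\|v\|^2$, and set
\[
\Lambda=E+\eps J+\tfrac\alpha2a\|\nabla v\|^2+c_0\|v\|^2.
\]
For small $\eps$ we have $\frac12E\le\Lambda\le CE$. Combine
\eqref{E}--\eqref{J} with $|(v,v_t)|\le C\ell E^{1/2}$ and with
\[
C\eps\|\nabla\theta\|E^{1/2}\le\alpha\|\nabla\theta\|^2+C\eps^2E,
\qquad CN^q\ell E^{1/2}\le\eps^2E+C_\eps\ell^2.
\]
This gives
\begin{equation}\label{Lambda}
\Lambda'+\eps E\le C(k+\eps^2)E+C_\eps\ell^2+\beta X,
\end{equation}
where $X=\eps\|z_t\|^2+\eps|(\cG,z)|-(\cG,z_t)$.

\medskip\noindent{\bf Step 3 (The damping).}
Under Assumption~\ref{h1}, drop the term $-(\cG,z_t)\le0$, and apply
\eqref{g1} and \eqref{damp} to each of the two solutions. Using also
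$\ell\le\delta+\ell^2/\delta$, we get for every $\delta>0$
\begin{equation}\label{X1}
X\le C\eps\delta+\eps C_\delta(K+\ell^2).
\end{equation}
Under Assumption~\ref{h2}, we have $\cG=hz_t$ pointwise, with
$m\le h\le M\varrho^\sigma$ and
$\varrho=1+\sum_i\partial_tz_i\,g(\partial_tz_i)$. If $\eps\le m/2$, then
$\eps z_t^2+\eps h|z_tz|\le hz_t^2+\frac12\eps^2hz^2$. Since
$\int_\Om\varrho=|\Om|+K$ and $H^1(\Om)\subset L^{2/(1-\sigma)}(\Om)$,
H\"older's inequality gives
\begin{equation}\label{X2}
X\le C\eps^2\int_\Om\varrho^\sigma z^2\,dx\le C\eps^2(1+K)\|z\|_1^2.
\end{equation}

\medskip\noindent{\bf Step 4 (Gronwall's lemma).}
In both cases \eqref{Lambda} takes the form
\[
\Lambda'+\chi\Lambda\le C_{\eps,\delta}\,\ell^2+r,
\qquad \chi=c\eps-C(k+\eps^2+\eps^2K),
\]
where $r=C\eps\delta+\eps C_\delta K$ in the first case and $r=0$ in the
second. By Lemma~\ref{l:trunc} and \eqref{bounds}, for all $\eps$ below a
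threshold depending only on $R$,
\[
\int_s^t\chi\,d\tau\ge(c\eps-C\eps^2)(t-s)-C\ge\omega(t-s)-C,
\qquad\omega:=c\eps/2.
\]
Here the additive constant $C$ does not depend on $\eps$. Consequently
\[
\Lambda(t)\le Ce^{-\omega t}\Lambda(0)+C_{\eps,\delta}\max_{[0,t]}\ell^2
+C\int_0^te^{-\omega(t-s)}r(s)\,ds.
\]
Under Assumption~\ref{h2} the last term vanishes. Under Assumption~\ref{h1}
it is at most $C\delta+\eps C_\delta$, by \eqref{bounds}; this is made as
small as we wish by choosing first $\delta$ and then $\eps$. Since
$\frac12E\le\Lambda\le CE$, \eqref{main} follows.
\end{proof}

\section{Asymptotic smoothness and proof of Theorem~\ref{t1}}\label{s:exist}

Let $r_0=r_0(R)$ be a bound for the diameter of $\cW_R$, uniform in $\gamma$
and $\kappa$.

\begin{lemma}\label{l:cover}
Suppose that \eqref{main} holds on $\cW_R$ with a given $\eta\ge0$. Then there
are $T>0$ and an integer $\nu$, independent of $\gamma$ and $\kappa$, such
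that for each $j\ge0$ the set $S_{jT}\cW_R$ is covered by $\nu^j$ sets of
diameter at most $2^{-j}r_0+2\eta$.
\end{lemma}

\begin{proof}
Choose $T$ with $C_*e^{-\omega T}\le1/8$. For $y\in\cW_R$, let $U_y(t)$,
$0\le t\le T$, be the pair of components $(z,v)$ of $S_ty$. Let $\cK$ be the
set of $1$-Lipschitz maps $(z,v):[0,T]\to L^2(\Om)\times L^2(\Ga_0)$ with
$\|z(t)\|_1+\|\cA v(t)\|\le1$ for all $t$. It does not depend on $\gamma$ or
$\kappa$, and by the Arzel\`a--Ascoli theorem it is precompact in
$C([0,T];L^2(\Om)\times L^2(\Ga_0))$.

Let $B\subset\cW_R$ have diameter at most $r$, and fix $y_0\in B$. By
Proposition~\ref{p:wp}(c), $U_y-U_{y_0}\in rC_T\cK$ for all $y\in B$. Cover
$C_T\cK$ by $\nu$ sets of diameter at most $(8C_*)^{-1/2}$. This splits $B$
into at most $\nu$ parts, within each of which
$C_*\max_{[0,T]}\ell^2\le r^2/8$. By \eqref{main}, $S_T$ maps each part onto a
subset of $\cW_R$ of diameter at most $r/2+\eta$. Now iterate, starting from
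$B=\cW_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $R\ge R_0$. The sets $S_t\cW_R$ decrease with $t$, and $\eta>0$ is
arbitrary in Lemma~\ref{l:cover}. So every sequence $S_{t_j}y_j$ with
$y_j\in\cW_R$ and $t_j\to\infty$ is totally bounded. As is classical
\cite{hale}, the $\omega$-limit set $\mfA_R$ of $\cW_R$ is then compact and
invariant, and attracts $\cW_R$.

Suppose that $\cE$ is constant along a trajectory. Then $\theta=0$ and
$z_t=0$, by \eqref{energy} and \eqref{g1}. The identity
$(\cA^{-1}\theta)_t=-\theta-v_t$ passes from strong solutions to their limits,
and gives $v_t=0$. So the trajectory is stationary. Since $\cE$ is continuous
and non-increasing, it is constant on the forward or backward limit set of any
precompact half-trajectory. Such limit sets are invariant, and therefore lie
in $\cN$.

It follows that $\dist_Y(S_ty,\cN)\to0$ for every $y\in\cW_R$, and that
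$\mfA_R\subset M^u(\cN)$. Conversely, $M^u(\cN)$ is an invariant subset of
$\cW_{R_0}$, so it lies in $\mfA_R$. Thus $\mfA_R=M^u(\cN)$ for all
$R\ge R_0$, and this set is the global attractor. The uniform bound follows
from $\mfA\subset\cW_{R_0}$ and \eqref{coercive}.
\end{proof}

\section{Proof of Theorem~\ref{t2} and Theorem~\ref{t3}}\label{s:dim}

We now use \eqref{main} with $R=R_0$ and $\eta=0$.

\medskip\noindent{\em 1. Finiteness of fractal dimension.}
By Lemma~\ref{l:cover}, the set $\mfA=S_{jT}\mfA\subset S_{jT}\cW_{R_0}$ is
covered by $\nu^j$ sets of diameter at most $2^{-j}r_0$. Hence
$\dim_f\mfA\le\log_2\nu$.

\medskip\noindent{\em 2. Smoothness of the global attractor.}
Let $y(t)$ be a full trajectory in $\mfA$. Apply \eqref{main} to $y(s+\tau)$
and $y(s)$, over a time $t-s$. Here $\ell\le C|\tau|$, because $z_t$ and $v_t$
are bounded in $L^2$. Letting $s\to-\infty$, we obtain
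\begin{equation}\label{lip}
\|y(t+\tau)-y(t)\|_Y\le C|\tau|,\qquad t,\tau\in\R.
\end{equation}
By Proposition~\ref{p:wp}(a), equations \eqref{sys} hold for every $t$, and
\[
\|z_t\|_1+\|z_{tt}\|+\|\cA v_t\|+\|\Mg^{1/2}v_{tt}\|+\|\theta_t\|\le C.
\]
The remaining bounds are read off from the equations. From \eqref{heat} we get
$\|\cA\theta\|\le C$, and then \eqref{plate} gives
$\|\Mg^{-1/2}\cA^2v\|\le C$. This bounds $\|\cA^{3/2}v\|$, since
$\Mg\le C\cA$, and it bounds $\|\cA^2v\|$ when $\gamma=0$. Finally,
\[
Az-\alpha\kappa\tr^*v_t=-z_{tt}-g(z_t)-F_1(z)
\]
is bounded in $L^{p_*}(\Om)$, because $\|z_t\|_1\le C$. Elliptic regularity
(Lemma~\ref{l:ell}) bounds $z$ in $W^{2,p_*}(\Om)$. Theorem~\ref{t2} is
proved.\qed

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\lambda_j\to\lambda_0$, and let $y_j(t)$ be a full trajectory in
$\mfA^{\lambda_j}$. It suffices to show that a subsequence of $y_j(0)$
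converges in $Y_{\gamma_0}$ to a point of $\mfA^{\lambda_0}$. By \eqref{reg},
interpolation and the Arzel\`a--Ascoli theorem, a subsequence converges to some
$y=(z,z_t,v,v_t,\theta)$, locally uniformly in $t$, in the space
\[
H^{3/4}(\Om)\times H^{3/4}(\Om)\times\cD(\cA)\times H^1_0(\Ga_0)\times L^2(\Ga_0).
\]
The limit is bounded in $Y_{\gamma_0}$ and inherits \eqref{lip}. The functions
$g(\partial_tz_j)$ and $F_1(z_j)$ are bounded in $L^{1+1/p}(\Om)$ and
$L^2(\Om)$ respectively, and converge in measure. So they converge weakly to
$g(z_t)$ and $F_1(z)$. Thus $y$ is a bounded strong solution on $\R$ for the
parameter $\lambda_0$, and hence lies in $\mfA^{\lambda_0}$.

It remains to show that $w_j=z_j-z$ satisfies $\|w_j(0)\|_1\to0$. With
$\cG_j=g(\partial_tz_j)-g(z_t)$ we have
\[
Aw_j+\cG_j=-\partial_t^2w_j-F_1(z_j)+F_1(z)
+\alpha\tr^*(\kappa_j\partial_tv_j-\kappa_0v_t).
\]
Test with $\partial_tw_j+\eps w_j$. This function tends to zero in $L^2(\Om)$
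and in $L^2(\Ga_0)$, so the right hand side contributes $o(1)$, locally
uniformly in $t$. The damping term is handled by \eqref{X2}, in which $K$ is
now bounded because $\partial_tz_j$ and $z_t$ are bounded in $H^1(\Om)$. We get
\[
\tfrac12\big(\|w_j\|_1^2\big)'+(\eps-C\eps^2)\|w_j\|_1^2\le o(1).
\]
Fix $\eps\le m/2$ with $C\eps\le1/2$ and integrate over $[-T,0]$. Then
$\limsup_j\|w_j(0)\|_1^2\le Ce^{-\eps T}$, and $T$ is arbitrary.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{p:wp} (well-posedness)}\label{a:wp}

We use the following classical theorem \cite[Chapter III]{brezis}. Let $L$ be
a single-valued, densely defined, maximal monotone operator in a Hilbert
space, and let $B$ be Lipschitz with constant $C$. Then $y'+Ly=B(y)$ generates
a continuous semigroup $S_t$, and $S_t$ is Lipschitz with constant $e^{Ct}$.
Every locally Lipschitz solution is a trajectory. A trajectory is locally
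Lipschitz if and only if it starts in $\cD(L)$; it then stays in $\cD(L)$ and
satisfies the equation for every $t$, with the right derivative.

For $y=(z,\dot z,v,\dot v,\theta)$ put
$B(y)=(0,-F_1(z),0,-\Mg^{-1}F_2(v),0)$ and
\[
Ly=\big(-\dot z,\ Az+g(\dot z)-\alpha\kappa\tr^*\dot v,\ -\dot v,\
\Mg^{-1}(\cA^2v-\cA\theta+\beta\kappa\tr\dot z),\ \cA\theta+\cA\dot v\big).
\]
The domain consists of those $y\in Y$ with $\dot z\in H^1(\Om)$,
$\dot v,\theta\in\cD(\cA)$ and $Ly\in Y$. It is dense: take $\dot z$ bounded
and smooth, $v,\dot v,\theta\in\cD(\cA^2)$, and
$z\in A^{-1}(\alpha\kappa\tr^*\dot v+L^2(\Om))$. The computation leading to
\eqref{E} shows that $L$ is monotone.

To solve $y+Ly=y_*\in Y$, eliminate $z$ and $v$ by means of the first and third
equations, and multiply the other three by $\beta$, $\alpha\Mg$ and $\alpha$.
We must then invert the map sending $(\dot z,\dot v,\theta)$ to
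\begin{multline*}
\big(\beta[\dot z+A\dot z+g(\dot z)-\alpha\kappa\tr^*\dot v],\\
\alpha[\Mg\dot v+\cA^2\dot v-\cA\theta+\beta\kappa\tr\dot z],\
\alpha[\theta+\cA\theta+\cA\dot v]\big),
\end{multline*}
from $H^1(\Om)\times\cD(\cA)\times H^1_0(\Ga_0)$ to its dual. This map is
continuous, and it is strongly monotone because the coupling is
skew-symmetric. By the Minty--Browder theorem it is onto. The equations then
show that $y\in\cD(L)$, so $L$ is maximal monotone.

Composing $B$ with the radial retraction onto a ball makes it globally
Lipschitz, uniformly in $\gamma$ and $\kappa$. As long as a strong solution
stays in the ball, it satisfies \eqref{energy} with equality. By
\eqref{coercive}, it never leaves the ball if the radius is large in terms of
the initial energy. By density the same holds for all trajectories, so the
retraction has no effect on them. Finally, \eqref{energy} passes to the limit
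by Fatou's lemma and weak lower semi-continuity.\qed

\section{Elliptic regularity}

\begin{lemma}\label{l:ell}
Let $r=2$ if $n=2$, and $6/5\le r\le2$ if $n=3$. If $z\in H^1(\Om)$,
$\phi\in\cD(\cA)$ and $Az-\tr^*\phi=F\in L^r(\Om)$, then
$\|z\|_{W^{2,r}(\Om)}\le C(\|F\|_{L^r}+\|\cA\phi\|)$.
\end{lemma}

\begin{proof}
If $\Om$ is of class $C^2$, this is the usual $W^{2,r}$ estimate for the
Neumann problem \cite[Section 2.4]{gris}, since the extension of $\phi$ by
zero belongs to $H^1(\Ga)$. If $\Om$ is convex and $\phi=0$, it is
\cite[Theorem 3.2.1.3]{gris} for $r=2$, and the theorem of \cite{AJ} for
$r<2$.

It remains to lift $\phi$ in the convex case. Let $\Ga_0\subset\{x_n=0\}$ and
$\Om\subset\{x_n>0\}$. Let $\rho(x')$ be a regularized distance to
$\partial\Ga_0$, so that $|\nabla\rho|+\rho|\nabla^2\rho|\le C$. By convexity,
after multiplying $\rho$ by a small constant, $\Om$ contains the set
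$\{x'\in\Ga_0,\ 0<x_n<\rho(x')\}$. On this set put
$w=-x_n\zeta(x_n/\rho)\phi(x')$, where $\zeta\in C_c^\infty(-1,1)$ and
$\zeta(0)=1$, and put $w=0$ in the rest of the half-space. Differentiation and
Hardy's inequality give
\[
\|w\|_{H^2}^2\le C\|\phi\|_{H^2(\Ga_0)}^2+C\int_{\Ga_0}\frac{\phi^2}\rho\,dx'
\le C\|\cA\phi\|^2.
\]
By Green's formula in the half-space, $Aw-\tr^*\phi=-\Delta w+\mu w$. Now
apply the case $\phi=0$ to $z-w$.
\end{proof}

\end{document}
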